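# Admissibility of Quantum Amplifiers of Coherent States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic amplification of an unknown $m$-mode coherent state is studied as a decision problem, with the fidelity and the mean square noise as criteria. The quantum-limited Gaussian amplifier is known to have the best worst-case fidelity. It is shown to be admissible among all quantum channels, under either criterion, if and only if $m=1$. For $m\ge2$, an explicit non-Gaussian amplifier has strictly higher fidelity and strictly lower noise for every input amplitude. When the gains are equal, this amplifier can be chosen admissible, and its fidelity is then within a factor $\mathrm O(\sqrt m)$ of the best value attainable with a known energy bound. For one mode, we also answer two questions left open by Kouznetsov, Ortega-Martínez and Rohrlich in 1995, by determining which nonlinear gain functions can be realized and which of them attain their noise bounds.

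## 1 Introduction

Suppose that $m$ modes of light are in a coherent state $|\alpha\rangle$ with unknown amplitude $\alpha\in\mathbb C^m$. We want to produce the state $|g\alpha\rangle$, where $g\alpha:=(g_1\alpha_1,\ldots,g_m\alpha_m)$ and the gains $g_j>1$ are known. An amplifier is an arbitrary quantum channel $\Lambda$ on the $m$ modes. It preserves the trace, so postselection is not allowed. We assess it by the fidelity and by the noise,
$$
F(\Lambda,\alpha):=\langle g\alpha|\Lambda(|\alpha\rangle\langle\alpha|)|g\alpha\rangle,\qquad
R(\Lambda,\alpha):=\sum_{j=1}^m\operatorname{tr}\bigl[\Lambda(|\alpha\rangle\langle\alpha|)(a_j-g_j\alpha_j)^\dagger(a_j-g_j\alpha_j)\bigr],
$$
where $a_j$ are the annihilation operators. The noise includes the squared bias as well as the variance. Under either criterion, an amplifier *dominates* another if it is at least as good for all $\alpha$ and better for some $\alpha$. It is *admissible* if no amplifier dominates it.

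The standard device is the Gaussian amplifier $\Lambda_0$, which couples each mode to an idler in the vacuum state. With $G_j:=g_j^2$, its fidelity and noise are the constants
$$
F_0=\prod_jG_j^{-1},\qquad R_0=\sum_j(G_j-1).
$$
The value $R_0$ is the quantum limit for phase-preserving linear amplifiers (Haus and Mullen, 1962; Caves, 1982). No channel has a worst-case fidelity above $F_0$; see Cerf et al. (2005) and Herasymenko et al. (2026) for the equivalent cloning problem. When $\alpha$ has a Gaussian prior, a Gaussian amplifier with reduced gain maximizes the average fidelity (Namiki, 2011; Chiribella and Xie, 2013). Namiki (2015) treats the average noise, and Zhao and Chiribella (2017) treat noisy inputs. An amplifier with reduced gain is better than $\Lambda_0$ near the center of the prior, but much worse far from it.

Kouznetsov et al. (1995) showed that a nonlinear one-mode amplifier can have a smaller variance than a linear one with the same gain over a range of amplitudes. They derived two lower bounds for this variance. They left open which gain functions correspond to amplifiers, and whether the bounds can be realized in general.

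None of these results decides whether the quantum limit can be beaten for all amplitudes at once, and we have not found this question answered elsewhere. Its classical counterpart is well understood. The usual estimator of a normal mean is inadmissible in three or more dimensions (Stein, 1956; James and Stein, 1961). Superharmonic priors give improvements in estimation (Stein, 1981) and in prediction (Komaki, 2001; George et al., 2006), and they do so asymptotically when the data and the target follow different models (Komaki, 2015). Salmon et al. (2024) and Rhodes et al. (2026) apply James–Stein estimation to quantum sensing. Shrinking a measurement outcome does not help in our problem, because measuring and repreparing one mode limits the worst-case fidelity to $1/(1+G_1)$ (Chiribella and Xie, 2013). The shrinkage has to be done without measuring the signal.

In this paper, we do it by applying a filter to the idler and compensating on the input, so that the device stays deterministic. The risks of the resulting amplifiers can be computed exactly. We prove that $\Lambda_0$ is admissible for one mode and inadmissible for two or more, and we construct admissible amplifiers that dominate it.

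In Section 2, we obtain the fidelity of filtered amplifiers and answer the questions of Kouznetsov et al. (1995). In Section 3, we construct dominating amplifiers and prove the admissibility results. In Section 4, we apply them to cloning, to inputs of bounded energy, and to general linear maps of the amplitude.

## 2 Exact risks of filtered amplifiers

We begin with notation. Put $t:=|\alpha|^2$ and $h_j:=(G_j-1)^{1/2}$. Let $\hat N_j:=a_j^\dagger a_j$ and $\hat N:=\sum_j\hat N_j$. The projection onto the $n$-photon subspace is $\Pi_n$, and its rank is $d_n=\binom{n+m-1}{n}$. The symbol $\mathrm E$ denotes expectation with respect to a Poisson variable $N$ with mean $t$ and probabilities $p_n(t)$. Thus $\langle\alpha|u(\hat N)|\alpha\rangle=\mathrm E\,u(N)$ and $t\,\mathrm E\,u(N)=\mathrm E[Nu(N-1)]$.

Lebesgue measure $\mathrm d\alpha$ is normalized by $\int|\alpha\rangle\langle\alpha|\,\mathrm d\alpha=I$. For functions of $t$ it reduces to $t^{m-1}\mathrm dt/(m-1)!$, and
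$$
\int e^{-\lambda t}|\alpha\rangle\langle\alpha|\,\mathrm d\alpha=(1+\lambda)^{-\hat N-m}\qquad(\lambda\ge0).\tag{1}
$$

The amplifier $\Lambda_0$ applies an isometry $V$ from the input to the output and the idler, and then discards the idler. On the $j$th mode,
$$
V|n\rangle=\sum_{k\ge0}\binom{n+k}{k}^{1/2}g_j^{-(n+k+1)}h_j^k\,|n+k\rangle\otimes|k\rangle .
$$
Evaluation on number states gives
$$
(\langle g\alpha|\otimes I)V=F_0^{1/2}|h\bar\alpha\rangle\langle\alpha|,\qquad a_j^\dagger V=g_jVa_j^\dagger.\tag{2}
$$
Here and below, $a_j$ and $a_j^\dagger$ written to the left of an isometry act on the output.

Let $\Omega$ be a bounded positive operator on the idler such that $Q(\alpha):=\langle h\bar\alpha|\Omega|h\bar\alpha\rangle>0$ for all $\alpha$. Since $\int|g\alpha\rangle\langle g\alpha|\,\mathrm d\alpha=F_0I$, the first identity in (2) gives
$$
B:=V^\dagger(I\otimes\Omega)V=\int Q(\alpha)|\alpha\rangle\langle\alpha|\,\mathrm d\alpha.\tag{3}
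$$
This operator is injective. Hence the polar decomposition
$$
(I\otimes\Omega^{1/2})V=UB^{1/2}\tag{4}
$$
defines an isometry $U$. The *filtered amplifier* $\Lambda_\Omega$ applies $U$ and discards the idler. A filter on the added systems, followed by normalization, is also used in the finite-dimensional cloner for phase states of Herasymenko et al. (2026).

**Theorem 1.** (i) *For every amplifier $\Lambda$ and every injective positive trace-class operator $Y$,*
$$
\int\frac{F(\Lambda,\alpha)}{\langle\alpha|Y^{-1}|\alpha\rangle}\,\mathrm d\alpha\le F_0\operatorname{tr}Y.\tag{5}
$$
(ii) *The fidelity of a filtered amplifier is*
$$
F(\Lambda_\Omega,\alpha)=F_0\,Q(\alpha)\,\langle\alpha|B^{-1/2}|\alpha\rangle^2.\tag{6}
$$
*If $\operatorname{tr}B^{1/2}<\infty$, then $\Lambda_\Omega$ maximizes the average fidelity for the prior density proportional to $1/\langle\alpha|B^{-1/2}|\alpha\rangle$.*

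Part (i) is a bound of the type used by Werner (1998) and Chiribella and Xie (2013, Theorem 1). Part (ii) shows that it is attained for a large class of non-Gaussian priors. The right-hand side of (6) is $F_0$ times the likelihood, at the true amplitude, of the square-root measurement (Hausladen and Wootters, 1994) with weight $Q$.

Next, let $m=1$. We call an amplifier *regular* if its mean output photon number $\bar n(\alpha)$ is locally bounded. It has *gain function* $\Gamma$ if its mean output amplitude is $\Gamma(t)\alpha$ for all $\alpha\ne0$. If $\Gamma(t)=\mathrm E\,r(N)$, the two bounds of Kouznetsov et al. (1995) can be written as
$$
\bar n(\alpha)\ge\mathrm E\bigl[(N+1)|r(N)|^2\bigr]-1,\qquad \bar n(\alpha)\ge t\,\mathrm E|r(N)|^2.\tag{7}
$$
Their form of the bounds is obtained by subtracting $t|\Gamma(t)|^2$ from both sides.

**Theorem 2.** *Let $m=1$.*

(i) *A function $\Gamma$ is the gain function of a regular amplifier if and only if $\Gamma(t)=\mathrm E\,r(N)$ for a complex sequence $r$ with $\mathrm E|r(N)|^2<\infty$ for all $t$.*

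(ii) *For such $\Gamma$, some amplifier with gain function $\Gamma$ attains the first bound in (7) for all $\alpha$ if and only if there is a probability distribution $(q_k)_{k\ge0}$ with*
$$
\prod_{j=0}^{n-1}|r(j)|^2=\sum_{k\ge0}q_k\binom{n+k}{k}\qquad(n\ge0).\tag{8}
$$

(iii) *Some amplifier with gain function $\Gamma$ attains the second bound for all $\alpha$ if and only if the numbers $w_k$ defined recursively by*
$$
\sum_{k=0}^nw_k\binom nk\prod_{j=k}^{n-1}|r(j)|^2=1\qquad(n\ge0)\tag{9}
$$
*are all nonnegative.*

*In each case the amplifier can be chosen to commute with phase rotations.*

For constant $r=g_1$, the geometric distribution solves (8) and gives $\Lambda_0$. The other solutions reweight the photon number of the idler, as in (4). Theorems 1 and 2 are proved in the Appendix.

## 3 Amplifier construction based on superharmonic priors

Theorem 1 yields an exact improvement from a superharmonic weight.

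**Corollary 1.** *If $Q$ is a non-constant superharmonic function on $\mathbb C^m=\mathbb R^{2m}$, then $F(\Lambda_\Omega,\alpha)>F_0$ for every $\alpha$.*

*Proof.* By (6), Jensen's inequality and (3),
$$
\frac{F(\Lambda_\Omega,\alpha)}{F_0}\ge\frac{Q(\alpha)}{\langle\alpha|B|\alpha\rangle}=\frac{Q(\alpha)}{\int Q(\beta)e^{-|\beta-\alpha|^2}\mathrm d\beta}.
$$
The denominator is an average of the spherical means of $Q$ around $\alpha$. The function $Q$ is smooth and bounded, so it is not harmonic by Liouville's theorem. Hence these means are at most $Q(\alpha)$, and they are smaller for large radii. ∎

Any bounded positive non-constant superharmonic function $f$ provides such a filter. For $\Omega=\int f(\beta)|h\bar\beta\rangle\langle h\bar\beta|\,\mathrm d\beta$, the function $Q$ is a Gaussian convolution of $f$. Such functions $f$ exist precisely when $m\ge2$.

To improve the noise as well, and to reach admissibility, we use a more specific family. Let $m\ge2$ and $0<b\le m-1$. Put $g_0:=\min_jg_j$ and $\lambda_0:=g_0-1$, and let $\nu(\mathrm d\lambda):=\lambda^{b-1}\mathrm d\lambda$ on $(0,\lambda_0)$. Define
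$$
\pi(t):=\int e^{-\lambda t}\nu(\mathrm d\lambda),\qquad\rho(n):=\int(1+\lambda)^{-n-m}\nu(\mathrm d\lambda).
$$
The prior $\pi$ is a scale mixture of Gaussian densities, as in Strawderman (1971). For $b=m-1$ it is superharmonic and has the tail of Stein's prior $|\alpha|^{2-2m}$. By (1),
$$
\rho(\hat N)=\int\pi(t)|\alpha\rangle\langle\alpha|\,\mathrm d\alpha.\tag{10}
$$

Let $\Lambda_b$ be the filtered amplifier with
$$
\Omega=\iint\prod_{j=1}^m\Bigl(1-\frac{\lambda+\lambda'+\lambda\lambda'}{h_j^2}\Bigr)^{\hat N_j}\nu(\mathrm d\lambda)\nu(\mathrm d\lambda').
$$
This operator is bounded and positive, because $\lambda+\lambda'+\lambda\lambda'\le g_0^2-1\le h_j^2$. From (1) and (3), we have
$$
Q(t)=\iint e^{-(\lambda+\lambda'+\lambda\lambda')t}\nu(\mathrm d\lambda)\nu(\mathrm d\lambda'),\qquad B=\rho(\hat N)^2.\tag{11}
$$

Put $r(n):=\rho(n+1)/\rho(n)$. By (2) and (4), the isometry of $\Lambda_b$ satisfies
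$$
a_j^\dagger U=g_jUa_j^\dagger\,r(\hat N).\tag{12}
$$
For large $n$, the factor $r(n)$ is close to $1-b/(n+m)$. Thus the gain of each mode is multiplied by a factor of James–Stein type, which depends on the photon number of all the modes.

**Theorem 3.** *Let $m\ge2$ and $0<b\le m-1$.*

(i) *For every $\alpha$,*
$$
F(\Lambda_b,\alpha)\ge F_0\max_{1\le z\le g_0}z^{2b}e^{-(z-1)^2|\alpha|^2}>F_0.\tag{13}
$$

(ii) *If $b\le\sum_jG_j/\max_jG_j-1$, then $R(\Lambda_b,\alpha)<R_0$ for every $\alpha$.*

We write $\Lambda_{\mathrm S}:=\Lambda_{m-1}$. In particular, $\Lambda_{\mathrm S}$ is the Gaussian amplifier when $m=1$.

**Theorem 4.** *For every $m\ge1$ and all gains, $\Lambda_{\mathrm S}$ is admissible under the fidelity and is admissible under the noise.*

**Corollary 2.** *Under either criterion, the Gaussian amplifier is admissible if and only if $m=1$. If $m\ge2$, a single amplifier is strictly better under both criteria for every $\alpha$. If the gains are also equal, the admissible amplifier $\Lambda_{\mathrm S}$ has this property.*

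*Proof.* The case $m=1$ is Theorem 4. For $m\ge2$, apply Theorem 3 with $b=\sum_jG_j/\max_jG_j-1$. This number lies in $(0,m-1]$, and it equals $m-1$ for equal gains. ∎

The improvement vanishes as $|\alpha|\to\infty$, as it must since $F_0$ is the minimax value. The amplifier $\Lambda_{\mathrm S}$ attains the best possible rate and constant.

**Theorem 5.** *As $|\alpha|\to\infty$,*
$$
\frac{F(\Lambda_{\mathrm S},\alpha)}{F_0}=1+\frac{(m-1)^2}{|\alpha|^2}+\mathrm O(|\alpha|^{-4}).
$$
*Every amplifier $\Lambda$ satisfies $\liminf_{|\alpha|\to\infty}|\alpha|^2\{F(\Lambda,\alpha)/F_0-1\}\le(m-1)^2$.*

Theorems 3, 4 and 5 are proved in the Appendix.

## 4 Examples

**Example 1. Cloning**

Suppose that $k$ copies of an $m$-mode coherent state $|\beta\rangle$ are to be turned into $l>k$ copies, and that the joint fidelity of the copies is the criterion. Beam splitters convert the input into $|\sqrt k\,\beta\rangle$ and vacua, and they convert the target into $|\sqrt l\,\beta\rangle$ and vacua. So every amplifier with $G_j=l/k$ gives a cloner with the same fidelity. Conversely, every cloner gives an amplifier with at least the same fidelity, by supplying the vacua and discarding the extra outputs.

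By Corollary 2, the Gaussian cloner, whose fidelity is $(k/l)^m$, is admissible only for one mode.

Consider $1\to2$ cloning of a pulse with two polarization modes. The Gaussian cloner has fidelity $1/4$. By (13), the cloner based on $\Lambda_{\mathrm S}$ has fidelity above $1/4$ for every input. Its fidelity is at least $0.5$, $0.42$ and $0.27$ when the mean photon number is $0$, $1$ and $10$, respectively. For $m$ modes with one photon per mode on average, it is at least $\frac12(0.84)^m$, compared with $(0.5)^m$.

**Example 2. Inputs of bounded energy**

Suppose that $m\ge2$ and that all gains equal $g$, with $G=g^2$. Let
$$
F^*(E):=\sup_\Lambda\inf_{|\alpha|^2\le E}F(\Lambda,\alpha)
$$
be the best fidelity that can be guaranteed when the energy bound $E>0$ is known. Although $\Lambda_{\mathrm S}$ does not depend on $E$, it satisfies
$$
\inf_{|\alpha|^2\le E}F(\Lambda_{\mathrm S},\alpha)\ge\frac{F^*(E)}{e^2G\sqrt m}\qquad\text{for all }E>0.\tag{14}
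$$

To prove this, fix $z>1$ and $1\le k\le m$, and put $x:=z(z-1)E$. Feed the vacuum into $m-k$ of the modes and discard their outputs. Apply (5) to the remaining $k$ modes with $Y=z^{-\hat N}$. Then $\langle\alpha|Y^{-1}|\alpha\rangle=e^{(z-1)t}$ and $\operatorname{tr}Y=\{z/(z-1)\}^k$, and the ball $t\le E$ has measure $E^k/k!$. Hence
$$
F^*(E)\le G^{-k}\Bigl(\frac z{z-1}\Bigr)^k\frac{k!}{E^k}\,e^{(z-1)E}=\Bigl(\frac{z^2}G\Bigr)^k\frac{e^{-(z-1)^2E}}{p_k(x)}.
$$
The bound also holds for $k=0$, since its right-hand side is then at least one.

If $g(g-1)E\ge m$, take $k=m$ and choose $z\le g$ so that $x=m$. Otherwise take $z=g$ and $k=\lfloor x\rfloor$. In both cases $(z^2/G)^k=(z^2/G)^m$, and $p_k(x)\ge e^{-1}p_k(k)\ge1/(e^2\sqrt m)$ by Stirling's formula. On the other hand, (13) gives
$$
F(\Lambda_{\mathrm S},\alpha)\ge G^{-1}(z^2/G)^me^{-(z-1)^2E}\qquad(|\alpha|^2\le E).
$$
This proves (14). For $E$ proportional to $m$, (13) shows that the Gaussian amplifier falls short of $F^*(E)$ by a factor exponential in $m$.

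**Example 3. General linear maps**

Suppose that the target is $|K\alpha\rangle$, where $K$ is a known complex matrix, not necessarily square. Passive unitaries on the input and the output preserve both criteria, so we may assume that $K$ is diagonal with its singular values as entries. The Gaussian channel attenuates without error the modes with singular value at most one, and applies $\Lambda_0$ to the others.

Under either criterion, this channel is admissible if and only if at most one singular value exceeds one.

If two or more do, we apply Corollary 2 to the corresponding modes. If none does, the channel is exact. If exactly one does, take any channel that is everywhere at least as good. Fix the other input amplitudes and discard the other outputs. This can only increase the fidelity and decrease the noise, and it gives a one-mode amplifier that is everywhere at least as good as $\Lambda_0$. By Theorem 4, that amplifier has the same risk as $\Lambda_0$. So the original channel is nowhere better than the Gaussian one.

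## Appendix. Proofs of Theorems 1–5

We first record a fact that justifies the calculations with unbounded operators. It applies whenever the noise is locally bounded, since the mean output photon number is then locally bounded too.

**Lemma A1.** *Let $U$ be a Stinespring isometry of an amplifier $\Lambda$ whose mean output photon number is locally bounded, and let $A$ be $a_j$ or $a_j^\dagger$. Then $AU\Pi_n$ is defined for all $n$, and $AU|\alpha\rangle=\sum_nAU\Pi_n|\alpha\rangle$ locally uniformly in $\alpha$. In particular, $R(\Lambda,\cdot)$ is continuous.*

*Proof.* The vector function $e^{t/2}AU|\alpha\rangle$ is locally bounded. Its inner product with any vector in the dense domain of $A^\dagger$ is entire in $\alpha$. Hence the vector function is entire. Since $A$ is closed, Cauchy's formula identifies its Taylor coefficients with the images under $AU$ of those of $e^{t/2}|\alpha\rangle$. ∎

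**Proof of Theorem 1.** (i) The positive operators $M_\alpha:=F_0^{-1}\Lambda^\dagger(|g\alpha\rangle\langle g\alpha|)$ integrate to $I$. If $\langle\alpha|Y^{-1}|\alpha\rangle$ is finite, then $|\alpha\rangle\langle\alpha|\le\langle\alpha|Y^{-1}|\alpha\rangle Y$ by the Cauchy–Schwarz inequality. Therefore
$$
F(\Lambda,\alpha)=F_0\langle\alpha|M_\alpha|\alpha\rangle\le F_0\langle\alpha|Y^{-1}|\alpha\rangle\operatorname{tr}(YM_\alpha).
$$
Dividing and integrating gives (5).

(ii) Put $W:=(\langle g\alpha|\otimes I)U$ and $|\omega\rangle:=\Omega^{1/2}|h\bar\alpha\rangle$, so that $\|\omega\|^2=Q(\alpha)>0$. By (2) and (4),
$$
WB^{1/2}=F_0^{1/2}|\omega\rangle\langle\alpha|.
$$
The adjoint of this identity shows that $|\alpha\rangle$ lies in the range of $B^{1/2}$. That range is dense, so $W=F_0^{1/2}|\omega\rangle\langle B^{-1/2}\alpha|$. Now (6) follows from $F(\Lambda_\Omega,\alpha)=\|W|\alpha\rangle\|^2$.

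For $Y=B^{1/2}$ and $\Lambda=\Lambda_\Omega$, the left-hand side of (5) is
$$
F_0\int Q(\alpha)\langle\alpha|B^{-1/2}|\alpha\rangle\,\mathrm d\alpha=F_0\operatorname{tr}B^{1/2}
$$
by (3). Thus the bound is attained. ∎

**Proof of Theorem 2.** Let $U$ be a Stinespring isometry of a regular amplifier with gain function $\Gamma$, and put $Z:=U^\dagger a^\dagger U$. Then $\langle\alpha|Z|\alpha\rangle=\overline{\Gamma(t)}\,\bar\alpha$. By Lemma A1,
$$
e^t\langle\alpha|Z|\alpha\rangle=\sum_{k,n}\langle k|Z|n\rangle\frac{\bar\alpha^k\alpha^n}{\sqrt{k!\,n!}}.
$$
Rotating the phase of $\alpha$ shows that only the terms with $k=n+1$ can be nonzero. Hence there is a sequence $r$ with
$$
Z|n\rangle=\overline{r(n)}\sqrt{n+1}\,|n+1\rangle,\qquad U^\dagger aU|n\rangle=r(n-1)\sqrt n\,|n-1\rangle,
$$
and $\Gamma(t)=\mathrm E\,r(N)$. This last relation determines $r$.

The bounds (7) are the inequalities $\|U^\dagger AU|\alpha\rangle\|^2\le\|AU|\alpha\rangle\|^2$ for $A=a^\dagger$ and $A=a$. In particular, $\mathrm E|r(N)|^2<\infty$. Equality holds for all $\alpha$ if and only if every $AU|n\rangle$ lies in the range of $U$. For the two bounds, this condition reads
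$$
a^\dagger U|n\rangle=\overline{r(n)}\sqrt{n+1}\,U|n+1\rangle\qquad(n\ge0)\tag{15}
$$
and
$$
aU|n\rangle=r(n-1)\sqrt n\,U|n-1\rangle\qquad(n\ge0),\tag{16}
$$
respectively, where the right-hand side of (16) is zero for $n=0$.

(i) Necessity has just been shown. Conversely, let $r$ be given. Put
$$
l_n:=\lceil4(n+1)|r(n)|^2\rceil,\qquad c_n:=r(n)\Bigl\{\frac{2(n+1)}{l_n+1}\Bigr\}^{1/2},
$$
so that $|c_n|^2\le1/2$. With orthonormal vectors $e_0,f_0,e_1,f_1,\ldots$ and $c_{-1}:=0$, define
$$
U|n\rangle:=2^{-1/2}|l_n\rangle\otimes f_n+c_{n-1}|l_{n-1}+1\rangle\otimes f_{n-1}+\bigl(\tfrac12-|c_{n-1}|^2\bigr)^{1/2}|0\rangle\otimes e_n .
$$
These vectors are orthonormal. The only nonzero matrix elements of $U^\dagger aU$ are $\langle n|U^\dagger aU|n+1\rangle=r(n)\sqrt{n+1}$. The matrix of $U^\dagger\hat NU$ is diagonal, with entries at most $(l_n+l_{n-1}+1)/2$, where $l_{-1}:=0$. Their Poisson mean is locally bounded, because $e^t\mathrm E|r(N)|^2$ is an entire power series. So the amplifier is regular and has gain function $\Gamma$.

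(ii) Iterating (15) gives $(a^\dagger)^nU|0\rangle=\sqrt{n!}\,\prod_{j<n}\overline{r(j)}\;U|n\rangle$. Taking norms gives (8), where $(q_k)$ is the photon number distribution of the output for the vacuum input. Conversely, (8) implies that no $r(j)$ vanishes, and
$$
U|n\rangle:=\prod_{j<n}\overline{r(j)}^{\,-1}\sum_k\Bigl\{q_k\binom{n+k}k\Bigr\}^{1/2}|n+k\rangle\otimes|k\rangle
$$
is an isometry satisfying (15).

(iii) By induction on $n$, condition (16) is equivalent to
$$
U|n\rangle=\sum_{k=0}^n\binom nk^{1/2}\prod_{j=k}^{n-1}r(j)\;|n-k\rangle\otimes v_k
$$
for some vectors $v_k$. Taking norms gives (9) with $w_k=\|v_k\|^2$. Conversely, if all $w_k\ge0$, the choice $v_k=w_k^{1/2}|k\rangle$ gives an isometry.

In all three constructions, each Kraus operator changes the photon number by a fixed amount. Hence the channels commute with phase rotations. ∎

**Proof of Theorem 3.** (i) Put $\Phi(t):=\mathrm E[1/\rho(N)]$. By (6) and (11),
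$$
F(\Lambda_b,\alpha)=F_0\,Q(t)\Phi(t)^2.\tag{17}
$$
Let $\ell(u):=-\pi'(u)/\pi(u)\in(0,\lambda_0)$ be the mean of the probability measure proportional to $e^{-\lambda u}\nu(\mathrm d\lambda)$. Integration by parts gives
$$
u\,\ell(u)=b-D(u),\qquad D(u):=\frac{\lambda_0^b}{e^{\lambda_0u}\pi(u)}>0.\tag{18}
$$
The function $D$ is decreasing, so $\log\pi(u)$ is concave in $\log u$. By the intermediate value theorem, there is $z\in(1,g_0)$ with $z-1=\ell(zt)$. Put $\zeta:=z-1$.

We first bound $Q$. Write the exponent in (11) as $-(\lambda+\lambda')zt+t\{\zeta(\lambda+\lambda')-\lambda\lambda'\}$. Apply Jensen's inequality to independent $\lambda,\lambda'$ with law proportional to $e^{-\lambda zt}\nu(\mathrm d\lambda)$, whose mean is $\zeta$. This gives
$$
Q(t)\ge\pi(zt)^2e^{t\zeta^2}.\tag{19}
$$

Next we bound $\Phi$. The substitution $\mu=\lambda/(1+\lambda)$ and the condition $b\le m-1$ give
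$$
\mathrm E[z^{2N}\rho(N)]=e^{(z^2-1)t}\int_0^{\lambda_0/g_0}e^{-z^2t\mu}(1-\mu)^{m-1-b}\mu^{b-1}\mathrm d\mu\le e^{(z^2-1)t}g_0^{-b}\,\pi(z^2t/g_0).
$$
By the concavity of $\log\pi$ in $\log u$, we have $\pi(z^2t/g_0)\le\pi(zt)(g_0/z)^{zt\zeta}$. The Cauchy–Schwarz inequality therefore yields
$$
\Phi(t)\ge\frac{(\mathrm E\,z^N)^2}{\mathrm E[z^{2N}\rho(N)]}\ge\frac{g_0^b\,e^{-t\zeta^2}}{\pi(zt)}\Bigl(\frac z{g_0}\Bigr)^{zt\zeta}.\tag{20}
$$

Let $\chi(x):=2b\log x-t(x-1)^2$. Combining (18), (19) and (20), we obtain
$$
\log\{Q(t)\Phi(t)^2\}\ge\chi(z)+2D(zt)\log(g_0/z).
$$
For $x\ge1$, the function $\chi$ is concave in $\log x$. Its derivative with respect to $\log x$ at $x=z$ is $2(b-zt\zeta)=2D(zt)>0$. Hence the right-hand side is at least $\chi(x)$ for every $x\in[1,g_0]$. Finally, $\chi(1)=0$ and $\chi'(1)>0$, so the maximum of $\chi$ is positive. This proves (13).

(ii) Since $0<r<1$ and $a_j^\dagger$ is closed, (12) holds on coherent states. Using the commutation relations, we have
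$$
R(\Lambda_b,\alpha)+m=\sum_j\bigl\|(a_j^\dagger-g_j\bar\alpha_j)U|\alpha\rangle\bigr\|^2=\sum_jG_j\bigl\|(a_j^\dagger r(\hat N)-\bar\alpha_j)|\alpha\rangle\bigr\|^2 .
$$
Put $\theta_j:=|\alpha_j|^2/t$, with $\theta_j:=1/m$ if $t=0$. Given the total photon number $N$, the $j$th mode contains $\theta_jN$ photons on average. Hence
$$
R(\Lambda_b,\alpha)+m=\sum_jG_j\Bigl\{\mathrm E\,r(N)^2+\theta_j\,\mathrm E\bigl[Nr(N)^2-2t\,r(N)+t\bigr]\Bigr\}.\tag{21}
$$
With $\varphi:=1-r\in(0,1)$ and $\psi:=2\varphi-\varphi^2$, this becomes
$$
R(\Lambda_b,\alpha)-R_0=\sum_jG_j\Bigl\{-\mathrm E\,\psi(N)+\theta_j\,\mathrm E\bigl[N\varphi(N)^2+2N\{\varphi(N-1)-\varphi(N)\}\bigr]\Bigr\}.\tag{22}
$$

Integration by parts in $\rho(n)-\rho(n+1)=\int\lambda(1+\lambda)^{-n-m-1}\nu(\mathrm d\lambda)$ gives
$$
s(n):=(n+m)\varphi(n)=b-\frac{\lambda_0^b}{g_0^{n+m}\rho(n)}.
$$
Since $g_0^n\rho(n)$ is increasing, $s$ is increasing, and $0<s<b$. It follows that $(n+1)\varphi(n)\le b$ and $n\{\varphi(n-1)-\varphi(n)\}\le\varphi(n)$. So the expression in square brackets in (22) is at most
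$$
N\varphi^2+2\varphi=(N+1)\varphi^2+\psi\le b\varphi+\psi<(1+b)\psi,
$$
where all functions are evaluated at $N$. Thus
$$
R(\Lambda_b,\alpha)-R_0<\Bigl\{(1+b)\max_jG_j-\sum_jG_j\Bigr\}\mathrm E\,\psi(N)\le0.\qquad∎
$$

The proof of Theorem 4 uses the method of Blyth (1951). From now on, $b=c:=m-1$, and $C$ denotes constants that depend only on $m$ and the gains. For $m=1$, we put $\pi=\rho=Q=r=1$ and $D=s=0$. Then (10), (17), (21), $B=\rho(\hat N)^2$ and $-t\pi'/\pi=c-D$ hold for all $m\ge1$. We also have
$$
\pi(t)\le C(1+t)^{-c},\qquad Q\le\pi^2,\qquad C^{-1}\le(1+n)^c\rho(n)\le C,\qquad\int\pi D^2\,\mathrm d\alpha<\infty.\tag{23}
$$
For $m\ge2$, these follow from (11), from $\pi D^2\le c\lambda_0^ce^{-\lambda_0t}$, and from
$$
\pi(t)=t^{-c}\int_0^{\lambda_0t}e^{-u}u^{c-1}\mathrm du,\qquad\rho(n)=\int_0^{\lambda_0/g_0}(1-\mu)^n\mu^{c-1}\mathrm d\mu.\tag{24}
$$

For $0<\varepsilon\le1$, put $\delta:=\varepsilon^{1/\varepsilon}$ and
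$$
y(u):=(1+u)^{-\varepsilon}(1+\delta u)^{-2},\qquad\kappa(u):=-(1+u)\frac{y'(u)}{y(u)}=\varepsilon+\frac{2\delta(1+u)}{1+\delta u}\le3.
$$
Then $(1+u)^{-3}\le y(u)\le1$, and $y\to1$ pointwise as $\varepsilon\to0$. Since $1+t\le(1+\delta t)/\delta$,
$$
\int_0^\infty\frac{y\kappa^2}{1+t}\,\mathrm dt\le2\varepsilon^2\int_0^\infty\frac{\mathrm dt}{(1+t)^{1+\varepsilon}}+8\delta^{1+\varepsilon}\int_0^\infty\frac{\mathrm dt}{(1+\delta t)^3}=6\varepsilon.\tag{25}
$$

**Lemma A2.** *Let $f_\varepsilon(t):=1/\mathrm E[1/\{\rho(N)y(N)\}]$. Every amplifier $\Lambda$ satisfies*
$$
\int f_\varepsilon(t)\{F(\Lambda,\alpha)-F(\Lambda_{\mathrm S},\alpha)\}\,\mathrm d\alpha\le C\varepsilon .
$$
*Moreover, $f_\varepsilon\le\rho(0)$, and $f_\varepsilon\to1/\Phi$ pointwise as $\varepsilon\to0$.*

*Proof.* The last two assertions follow from $y\le1$, the monotonicity of $\rho$, and dominated convergence.

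Take $Y=\rho(\hat N)y(\hat N)$ in (5). It has finite trace, because $d_n\rho(n)$ is bounded and $y$ is summable. By (3) and $B=\rho(\hat N)^2$,
$$
\operatorname{tr}Y=\int Q(t)\,\mathrm E\Bigl[\frac{y(N)}{\rho(N)}\Bigr]\mathrm d\alpha.
$$
Together with (17), this bounds the integral in the lemma by $F_0\int QH\,\mathrm d\alpha$, where
$$
H(t):=\mathrm E\Bigl[\frac{y(N)}{\rho(N)}\Bigr]-\Phi(t)^2f_\varepsilon(t)=\min_{x\in\mathbb R}\mathrm E\Bigl[\frac{(y(N)-x)^2}{\rho(N)y(N)}\Bigr]\le\mathrm E\Bigl[\frac{(y(N)-y(t))^2}{\rho(N)y(N)}\Bigr].
$$

Let $X$ be the larger of $(1+N)/(1+t)$ and its reciprocal. Then $\log X\le X|N-t|/(1+t)$. For $u$ between $t$ and $N$, we have $\kappa(u)\le\min\{3,X\kappa(t)\}$. Hence $L:=|\log y(N)-\log y(t)|$ is at most $\min\{3,X\kappa(t)\}\log X$, and
$$
\frac{(y(N)-y(t))^2}{y(N)}=y(t)\Bigl(2\sinh\frac L2\Bigr)^2\le y(t)L^2e^L\le y(t)\kappa(t)^2X^7\frac{(N-t)^2}{(1+t)^2}.
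$$
Also, $1/\rho(N)\le C(1+t)^cX^c$ by (23).

For each positive integer $p$, the Poisson moments $\mathrm E(1+N)^{\pm p}$ are bounded by a multiple of $(1+t)^{\pm p}$. So each moment of $X$ is bounded uniformly in $t$. Since $\mathrm E(N-t)^4=t+3t^2$, the Cauchy–Schwarz inequality gives $H(t)\le C(1+t)^{c-1}y(t)\kappa(t)^2$. The lemma now follows from (23), (25) and $\mathrm d\alpha=t^c\mathrm dt/c!$. ∎

The next lemma reduces the noise of an arbitrary channel to the risk of an estimator of a Poisson mean. Its first step is the projection argument behind (7), which is related to the bound of Yuen and Lax (1973). Put $\bar G:=m^{-1}\sum_jG_j$.

**Lemma A3.** *Suppose that $R(\Lambda,\cdot)$ is locally bounded, and let $\bar R(\Lambda,t)$ be its average over the sphere $|\alpha|^2=t$. There is a real sequence $\tau$ such that, for all $t$,*
$$
\bar R(\Lambda,t)+m\ge\bar G\Bigl\{\mathrm E\Bigl[\frac{(\tau(N)-t)^2}{N+m}\Bigr]+t-t^2\,\mathrm E\Bigl[\frac1{N+m}\Bigr]\Bigr\}.\tag{26}
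$$
*For $\Lambda_{\mathrm S}$, equality holds with $\tau_{\mathrm S}(n):=(n+m)r(n)$.*

*Proof.* Let $U$ be a Stinespring isometry of $\Lambda$, and put $Z_j:=U^\dagger a_j^\dagger U$. Since $U^\dagger$ is a contraction,
$$
R(\Lambda,\alpha)+m\ge\sum_j\bigl\|(Z_j-g_j\bar\alpha_j)|\alpha\rangle\bigr\|^2=\sum_j\Bigl\{\|Z_j|\alpha\rangle\|^2-2g_j\operatorname{Re}\langle\alpha|Z_ja_j|\alpha\rangle+G_j|\alpha_j|^2\Bigr\}.
$$
The spherical average of $|\alpha\rangle\langle\alpha|$ is $\sum_np_n(t)\Pi_n/d_n$. By Lemma A1 we may average term by term. With the Hilbert–Schmidt norm and inner product, this gives
$$
\bar R(\Lambda,t)+m\ge\sum_n\frac{p_n}{d_n}\sum_j\|Z_j\Pi_n\|_2^2-2\sum_n\frac{p_{n+1}}{d_{n+1}}\operatorname{Re}\sum_j\langle g_ja_j^\dagger\Pi_n,Z_j\Pi_n\rangle_2+\bar Gt .
$$

Define $\tau$ by $\bar Gd_n\tau(n)=\operatorname{Re}\sum_j\langle g_ja_j^\dagger\Pi_n,Z_j\Pi_n\rangle_2$. Since $\sum_j\|g_ja_j^\dagger\Pi_n\|_2^2=\bar Gd_n(n+m)$, the Cauchy–Schwarz inequality gives
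$$
\sum_j\|Z_j\Pi_n\|_2^2\ge\frac{\bar Gd_n\tau(n)^2}{n+m}.
$$
Furthermore, $p_{n+1}d_n/d_{n+1}=tp_n/(n+m)$. Completing the square gives (26). The statement for $\Lambda_{\mathrm S}$ follows by averaging (21), in which each $\theta_j$ has mean $1/m$. ∎

**Proof of Theorem 4.** Suppose first that $F(\Lambda,\cdot)\ge F(\Lambda_{\mathrm S},\cdot)$. Lemma A2 and Fatou's lemma give
$$
\int\frac{F(\Lambda,\alpha)-F(\Lambda_{\mathrm S},\alpha)}{\Phi(t)}\,\mathrm d\alpha=0.
$$
Both fidelities are continuous, so they coincide everywhere.

Next suppose that $R(\Lambda,\cdot)\le R(\Lambda_{\mathrm S},\cdot)$. The latter function is bounded by (22), so Lemmas A1 and A3 apply to both amplifiers. The loss in (26) is a relative of that of Clevenson and Zidek (1975), and we treat it by the argument of Brown and Hwang (1982).

Put $w_y(n):=\int\pi y\,p_n\,\mathrm d\alpha$. Let $\mathrm E_y[\,\cdot\mid n]$ denote expectation over $t$ under the posterior density proportional to $\pi(t)y(t)t^{n+m-1}e^{-t}$. We write $w_1$ and $\mathrm E_1$ for the same objects with $y$ replaced by $1$. The Bayes risk
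$$
J(\tau):=\int\pi y\,\mathrm E\Bigl[\frac{(\tau(N)-t)^2}{N+m}\Bigr]\mathrm d\alpha
$$
is finite at $\tau_{\mathrm S}(n)=n+m-s(n)$, and it is minimized by $\tau_y(n):=\mathrm E_y[t\mid n]$. Hence Lemma A3 gives
$$
\frac1{\bar G}\int\pi y\{R(\Lambda_{\mathrm S},\alpha)-R(\Lambda,\alpha)\}\,\mathrm d\alpha\le J(\tau_{\mathrm S})-J(\tau_y)=\sum_nw_y(n)\frac{(\tau_y(n)-\tau_{\mathrm S}(n))^2}{n+m}.\tag{27}
$$

By (10), $\tau_{\mathrm S}(n)=\mathrm E_1[t\mid n]$. Integration by parts gives $\tau_y(n)=n+m-c+\mathrm E_y[D+ty'/y\mid n]$, and similarly for $\tau_{\mathrm S}$. Therefore
$$
\tau_y(n)-\tau_{\mathrm S}(n)=\mathrm E_y[ty'/y\mid n]+\bigl(\mathrm E_y[D\mid n]-\mathrm E_1[D\mid n]\bigr).
$$
We bound the contributions of the two terms to (27) separately.

Since $|ty'/y|\le\kappa$, Jensen's inequality, (23) and (25) give
$$
\sum_nw_y(n)\frac{\mathrm E_y[ty'/y\mid n]^2}{n+m}\le\int\pi y\kappa^2\,\mathrm E\Bigl[\frac1{N+m}\Bigr]\mathrm d\alpha\le C\varepsilon .
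$$
For each $n$, the quantity $w_y(n)(\mathrm E_y[D\mid n]-\mathrm E_1[D\mid n])^2$ tends to zero as $\varepsilon\to0$. Since $y\le1$, it is at most
$$
2w_y(n)\mathrm E_y[D^2\mid n]+2w_1(n)\mathrm E_1[D^2\mid n]\le4\int\pi D^2p_n\,\mathrm d\alpha,
$$
which is summable in $n$ by (23).

Thus the right-hand side of (27) tends to zero. By Fatou's lemma, the two noises agree almost everywhere. By Lemma A1, they agree everywhere. ∎

**Proof of Theorem 5.** The expansion is trivial for $m=1$, so let $c\ge1$. By (24),
$$
\rho(n)=\frac{n!\,(c-1)!}{(n+c)!}+\mathrm O(g_0^{-n}).
$$
Hence, up to an exponentially small error,
$$
\Phi(t)=\frac{\mathrm E[(N+1)\cdots(N+c)]}{(c-1)!}=\frac{e^{-t}}{(c-1)!}\frac{\mathrm d^c}{\mathrm dt^c}(t^ce^t)=\frac{t^c}{(c-1)!}\Bigl\{1+\frac{c^2}t+\mathrm O(t^{-2})\Bigr\}.
$$
Similarly, $(-1)^k\pi^{(k)}(t)=(c+k-1)!\,t^{-c-k}$ up to an exponentially small error. Applying $1-x\le e^{-x}\le1-x+x^2/2$ with $x=\lambda\lambda't$ in (11), we get
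$$
Q(t)=\pi(t)^2-t\,\pi'(t)^2+\mathrm O\bigl(t^2\pi''(t)^2\bigr)=\frac{\{(c-1)!\}^2}{t^{2c}}\Bigl\{1-\frac{c^2}t+\mathrm O(t^{-2})\Bigr\}.
$$
The expansion follows from (17).

Now let $m\ge1$, and suppose that the lower limit exceeds $c^2$ for some $\Lambda$. Then there are $\eta,t_0>0$ such that $F(\Lambda,\alpha)-F(\Lambda_{\mathrm S},\alpha)\ge\eta/t$ for $t>t_0$. On the ball $t\le t_0$, the integrand in Lemma A2 is at least $-\rho(0)$. That lemma and Fatou's lemma therefore give
$$
\int_{t_0}^\infty\frac{t^{c-1}}{\Phi(t)}\,\mathrm dt<\infty.
$$
This is impossible, because $\Phi(t)\le C(1+t)^c$ by (23). ∎
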